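\documentclass[oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{question*}{Question}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\pl}{\preccurlyeq}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title[Compact $n$-packings of the plane]{An upper bound for the number of configurations of radii in compact packings of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A circle-packing of the plane is compact if its contact graph triangulates the plane.

We show that at most $\exp\exp(O(\sqrt n\log n))$ tuples $0<r_{n-1}<\dots<r_1<1$ admit a compact packing whose radii are exactly $r_{n-1},\dots,r_1$ and $1$. The same bound holds for the ratio of the largest radius to the smallest.

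We also show that the radii in each such tuple generate a number field of degree at most $\exp(n^{O(1)})$. No computer search is used.
\end{abstract}

\subjclass[2010]{Primary: 52C15. Secondary: 52C26, 11G50}
\maketitle

\section{Introduction}

A \emph{circle-packing} is a family of circles in the plane whose open discs do not overlap. It is \emph{compact} if the segments joining the centers of tangent circles are the edges of a triangulation of the plane, so that each circle is surrounded by a closed ring of neighbors. It is an \emph{$n$-packing} if exactly $n$ radii occur. Following \cite{M3}, we write $\Pi_n$ for the set of tuples $0<r_{n-1}<\dots<r_1<1$ such that some compact $n$-packing has radii $r_{n-1},\dots,r_1,1$.

Kennedy \cite{Ken} showed that $|\Pi_2|=9$. Messerschmidt \cite{M3} proved that $\Pi_3$ is finite, with $|\Pi_3|\le13617$, and Fernique, Hashemi and Sizova \cite{FHS} found the exact value $164$. Messerschmidt \cite{Mn} later proved that every $\Pi_n$ is finite; see \cite{KM} for higher dimensions. As remarked in \cite{Mn}, that proof gives no quantitative bound. The size of $\Pi_n$ is the first open question in the survey \cite{Fer}.

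\begin{question*}
How large can $\Pi_n$ be?
\end{question*}

Our main goal is to prove that, for an absolute constant $C$ and all $n\ge2$,
\[
|\Pi_n|\le\exp\exp\bigl(C\sqrt n\log n\bigr),
\]
and that $1/r_{n-1}$ obeys the same bound on $\Pi_n$ (cf.\ Theorem~\ref{thm:main}). A second goal is to show that each element of $\Pi_n$ is algebraic of degree at most $\exp(n^C)$ (cf.\ Theorem~\ref{thm:degree}). Nothing is assumed about periodicity, or about how often each radius occurs.

Here is an outline of the argument.

As in \cite{Ken,M3,Mn}, the radii are pinned down by the equations saying that the angles around each circle add up to $2\pi$. It is therefore enough to bound the ratios of consecutive radii. We group the radii into \emph{levels} separated by large gaps. In Section~\ref{sec:levels} we show that the equations of the circles below a gap already fix the ratios between these circles and their neighbors. This is a local form of the maximum principle used in \cite{Mn}, and it gives the degree bound.

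To bound a gap, we measure an angle $\alpha$ by the Weil height of $e^{i\alpha}$. A long sum of angles has large height in two situations: when the angles are very small (Proposition~\ref{prop:tiny}), and when they depend monotonically on one parameter of large height (Proposition~\ref{prop:curve}). The first fact is in the spirit of \cite{LP}. The second is a quantitative instance of the bounded height principle of Bombieri, Masser and Zannier \cite{BMZ}; the use of Dirichlet approximation in this setting is familiar from Habegger's work \cite{HabB}.

We apply these facts in the narrow channel between two large circles, where the total of the angles is controlled by the two ends of the channel (Sections~\ref{sec:poles}--\ref{sec:gaps}). Treating the gaps one at a time would give only $\exp\exp(O(n\log n))$. The gain comes from Proposition~\ref{prop:window}, which bounds all gaps in a run of \emph{regular} levels at once. In Section~\ref{sec:bound} the levels are chosen so that at most $2\sqrt n$ of them fail to be regular.

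We do not expect the bound to be sharp, and we have not been able to prove the following.

\begin{conjecture*}
There is a constant $C$ with $|\Pi_n|\le\exp(n^C)$ for all $n\ge2$.
\end{conjecture*}

Proposition~\ref{prop:ratio} shows that $1/r_{n-1}$ can be much larger than this only if the ratios of the radii take many different doubly exponential orders of magnitude.

\section{Preliminary definitions, results and notation}\label{sec:prelim}

Fix $n\ge2$ and a compact $n$-packing. We identify circles with closed discs, write $r(D)$ for the radius of $D$, and call the $n$ radii \emph{sizes}. We rescale so that the smallest size is $1$, and denote the largest by $R$. Constants in $O(\cdot)$ are absolute. For $y\ge2$ we write
\[
x\pl y\quad\text{if}\quad x\le y^{n^c}\text{ for an absolute constant }c.
\]

A \emph{face} is a triangle of the triangulation, identified with its three discs. A \emph{corner} is a pair $(F,D)$ with $D$ a disc of the face $F$. A \emph{path} is a sequence of discs, each tangent to the next. We use two elementary facts.
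\begin{itemize}
\item[(G1)] The discs that meet a line segment, taken in order, form a path.
\item[(G2)] No point is within distance $b/10$ of three discs of radius at least $b$.
\end{itemize}
The first holds because each interstice is bounded by three mutually tangent discs. For the second, shrink the discs to radius $b$, keeping their nearest points. Two centers would then be within distance $1.1\sqrt3\,b<2b$.

Let $\theta(a,b,c)$ be the angle at the disc of radius $a$ in a face with radii $a,b,c$, and put $\varrho=\sqrt{abc/(a+b+c)}$. Then $\tan(\theta/2)=\varrho/a$, whence
\begin{gather}
e^{i\theta}=\frac{a+i\varrho}{a-i\varrho},\qquad \theta\le2\sqrt{\min(b,c)/a},\label{eq:angle}\\
d\theta=\frac{\varrho}{a+b}\,d\log\frac ba+\frac{\varrho}{a+c}\,d\log\frac ca.\label{eq:deriv}
\end{gather}
If $a,b,c\ge\ell$, then $\theta\ge\theta(a,\ell,\ell)\ge\ell/a$. So a disc of radius $a$ lies in at most $7a/\ell$ faces whose radii are all at least $\ell$. The \emph{equation of a disc} says that the angles at that disc add up to $2\pi$.

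Let $h$ be the absolute logarithmic Weil height, and $h_p$ the projective height of a polynomial. If $e^{i\alpha}$ is algebraic, put $\|\alpha\|:=h(e^{i\alpha})$. Then $\|\alpha+\beta\|\le\|\alpha\|+\|\beta\|$, $\|m\alpha\|=|m|\,\|\alpha\|$ for integers $m$, and $\|\pi\|=0$.

We quote three results. The first is Dobrowolski's theorem \cite{Dob}, in a weak form: there is $c_0\in(0,1]$ such that every non-zero algebraic number of degree at most $d$, other than a root of unity, has height at least $c_0/d^2$. The second is a weak form of the geometric and arithmetic B\'ezout inequalities, together with the height bound for projections.

\begin{prop}[{\cite[Sections 1.2 and 2.2]{KPS}}]\label{prop:bezout}
Consider at most $N$ polynomials in $N$ variables, of degree at most $d$, where $d\ge2$, over a number field $k$. Let $H\ge1$ bound the height of the set of their coefficients. The degrees of the irreducible components of their zero set add up to at most $d^N$. An isolated zero has degree at most $d^N$ over $k$, and its coordinates have height at most $(Nd)^{O(N)}H$. If a one-dimensional component projects to a curve in a coordinate plane, then the irreducible polynomial of that curve has degree at most $d^N$ and projective height at most $(Nd)^{O(N)}H$.
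\end{prop}

We apply this to equations between sums of angles. For each angle we adjoin variables $\varrho,z$ with $\varrho^2(a+b+c)=abc$ and $z(a-i\varrho)=a+i\varrho$. An equation with $m$ angles then becomes a monomial equation of degree $m$. Near a positive solution the new variables are holomorphic functions of the radii. Hence a positive solution at which the angle equations have injective differential gives an isolated zero of a square subsystem.

\begin{prop}[{Habegger \cite[Theorem 1]{HabQ}}]\label{prop:hab}
Let $\Psi$ be an irreducible polynomial in two variables over $\overline{\mathbb Q}$, of degree $p\ge1$ in the first variable and $q\ge1$ in the second. If $x,y$ are algebraic, $\Psi(x,y)=0$ and
\[
h(x)/q\ge100\bigl(\log(2^{\min(p,q)}(p+1)(q+1))+h_p(\Psi)\bigr),
\]
then $h(y)\ge p\,h(x)/(2q)$.
\end{prop}

The next result replaces a long sum of angles by a short one.

\begin{prop}\label{prop:dirichlet}
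Let $\|\varphi_1\|,\dots,\|\varphi_\kappa\|\le H$. Let $\alpha=\sum m_i\varphi_i$, with integers $m_i\ge0$ of sum $m\ge1$. For every integer $Q>\kappa$ there are integers $q_i\ge0$, of sum $N\in[1,Q^\kappa]$, with
\[
\frac{\|\alpha\|}{m}\ge\frac1N\Bigl(\bigl\|\textstyle\sum q_i\varphi_i\bigr\|-\kappa H/Q\Bigr).
\]
\end{prop}

\begin{proof}
Dirichlet's theorem gives $1\le N\le Q^\kappa$ and integers $q_i$ with $|Nm_i/m-q_i|\le1/Q$. Then $q_i\ge0$ and $\sum q_i=N$. Now apply $\|\cdot\|$ to the identity $m\sum q_i\varphi_i=N\alpha+\sum(mq_i-Nm_i)\varphi_i$.
\end{proof}

\begin{prop}\label{prop:tiny}
For $d,H\ge2$ there is $\Theta\pl dH$ with the following property. Let $\varphi_1,\dots,\varphi_\kappa\in(0,1/\Theta]$, where $\kappa\le n^3$. Suppose that $\|\varphi_l\|\le H$ for all $l$, and that all $e^{i\varphi_l}$ lie in one number field of degree at most $d$. Then every sum $\alpha$ of $m$ of these angles, with repetitions allowed, has $\|\alpha\|\ge m/\Theta$.
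\end{prop}

\begin{proof}
Take $Q=\lceil2n^3Hd^2/c_0\rceil$ and $\Theta=2Q^{n^3}d^2/c_0$. The sum $\beta=\sum q_l\varphi_l$ given by Proposition~\ref{prop:dirichlet} lies in $(0,1/(2d^2)]$. Roots of unity of degree at most $d$ have order at most $2d^2$, so $e^{i\beta}$ is not one of them. Thus $\|\beta\|\ge c_0/d^2$, and $\|\alpha\|/m\ge c_0/(2d^2Q^{n^3})$.
\end{proof}

\section{Levels, channels and the degree of the radii}\label{sec:levels}

In this section we describe the space between two large discs that are close together, and use it to bound the degrees and heights of the sizes.

Fix $T\ge10^7n$; it will be chosen in Section~\ref{sec:bound}. List the sizes in increasing order and cut the list wherever the ratio of consecutive sizes exceeds $T$. The pieces are the \emph{levels} $1,\dots,J$. Let $b_j$ and $s_j$ be the least and greatest sizes of level $j$. Then $s_j\le T^nb_j$, and for $j<J$ the \emph{gap} $g_j:=b_{j+1}/s_j$ exceeds $T$. A size or disc is \emph{$j$-small} if its level is at most $j$, and \emph{$j$-large} otherwise. Put
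\[
\delta_j:=10ns_j,\qquad w_j:=100\delta_j.
\]

Declare $r(D)$ and $r(E)$ equivalent whenever $D$ is $j$-small and $E$ is a neighbor of $D$. The classes of the equivalence relation so generated are the \emph{$j$-classes}. The $0$-classes are singletons, and there is only one $J$-class. A $j$-class is \emph{non-trivial} if it contains a $j$-small size.

\begin{defn}
A \emph{$j$-channel} is a pair of distinct $j$-large discs $A,B$, both within distance $\delta_j$ of the center of some $j$-small disc. Choose coordinates in which the centers of $A$ and $B$ have abscissa $0$, and the center of that small disc has non-negative abscissa. Put
\[
\rho:=\min(r(A),r(B)),\qquad X:=\sqrt{\rho w_j},\qquad Y:=\sqrt{\rho b_{j+1}}/16.
\]
For $|x|\le\rho/2$, let $\sigma(x)$ be the vertical segment between $A$ and $B$ at abscissa $x$.
\end{defn}

As $w_j\le10^{-4}b_{j+1}$, we have $100w_j\le X$ and $6X\le Y\le\rho/16$.

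\begin{prop}\label{prop:channel}
The following hold in a $j$-channel.
\begin{enumerate}
\item The points within distance $\delta_j$ of both $A$ and $B$ lie in a rectangle of height $2\delta_j$ on which $|x|\le X/5$.
\item For $|x|\le Y$ the length of $\sigma(x)$ is at most $b_{j+1}/100$, and for $|x|\le3X$ it is at most $20w_j$. For $|x|\le Y$, a point outside $A\cup B$ and within distance $b_{j+1}/20$ of $\sigma(x)$ lies on some $\sigma(x')$, and in no $j$-large disc.
\item For $X/2\le x\le Y$, the discs meeting $\sigma(x)$ form a path $A=D_0,\dots,D_p=B$, where $p\ge2$ and $D_1,\dots,D_{p-1}$ are $j$-small. In particular, their sizes lie in the $j$-class of $r(A)$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove (1). Take the horizontal tangent to the smaller disc that separates $A$ from $B$. The points in question are within distance $\delta_j$ of this line. They therefore satisfy $x^2\le(\rho+\delta_j)^2-(\rho-\delta_j)^2=X^2/25$.

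We prove (2). The length of $\sigma(x)$ is at most $2\delta_j+2x^2/\rho$. A point as described has abscissa $|x'|\le\rho/2$, where the vertical chords of $A$ and $B$ have length at least $\rho$, so it lies between them. The last claim follows from (G2).

We prove (3). By (G1) and (2), we need only exclude $p=1$. In that case $\sigma(x)$ lies in a face containing $A$ and $B$, whose third vertex has abscissa at least $x$. By convexity this face contains $\sigma(x')$ for all $0\le x'\le x$. By (1) and (2) it then contains the center of the small disc in the definition of the channel. This center is not one of its vertices, which is impossible.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $u$ be a real function on the sizes. Suppose that the variation $d\log a=u(a)$ preserves the equation of every $j$-small disc to first order. Then $u$ is constant on each $j$-class.
\end{prop}

\begin{proof}
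Regard $u$ as a function on discs. By \eqref{eq:deriv}, its value at a $j$-small disc is an average, with positive weights, of its values at the neighbors.

Suppose that a $j$-small disc $D$ has a neighbor with a different value. Then $D$ has neighbors with larger and with smaller values. Continuing in both directions, we obtain a strictly monotone path through $D$. It has at most $n$ discs, and it can only end at $j$-large discs $A,B$. For $j=J$ this is already a contradiction. Otherwise $A$ and $B$ are within distance $\delta_j$ of the center of $D$, so they form a $j$-channel, and $u(A)\ne u(B)$.

Some $j$-small disc $D'$ on the path along $\sigma(X)$ therefore has a neighbor with a different value. By the same argument, two $j$-large discs are within distance $\delta_j$ of the center of $D'$. By Proposition~\ref{prop:channel}(2) they are $A$ and $B$. This contradicts Proposition~\ref{prop:channel}(1), since that center has abscissa at least $X-s_j$.
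\end{proof}

\begin{thm}\label{thm:degree}
\begin{enumerate}
\item If $a,b$ lie in one $j$-class, then $a/b$ is algebraic and $h(a/b)\pl Ts_j$.
\item All sizes, and all numbers $e^{i\theta(a,b,c)}$ with $a,b,c$ sizes, lie in one number field of degree $\pl T$.
\end{enumerate}
In particular, each element of $\Pi_n$ generates a field of degree at most $\exp(n^{O(1)})$.
\end{thm}

\begin{proof}
We prove (1). The equation of a $j$-small disc has at most $7s_j$ angles, involves one $j$-class only, and is invariant under scaling. Normalize one size in each $j$-class to $1$. By Proposition~\ref{prop:rigid} these equations then have injective differential. Apply Proposition~\ref{prop:bezout} with $N=O(n^3)$.

We prove (2). Let $k_j$ be generated by $i$ and the numbers $a/b$ and $e^{i\theta(a,b,c)}$, where $a,b,c$ lie in one $j$-class. Keep the ratios within $(j-1)$-classes fixed, and take as unknowns the relative scales of the $(j-1)$-classes within each $j$-class. A face with a $(j-1)$-small disc then has constant angles $\theta$, with $e^{i\theta}\in k_{j-1}$. So the equations of $(j-1)$-small discs hold identically, and the equation of a disc of level $j$ has at most $7T^n$ non-constant angles.

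By Propositions~\ref{prop:rigid} and~\ref{prop:bezout}, the unknowns generate an extension of $k_{j-1}$ of degree $\pl T$. Adjoining at most $n^3$ square roots, we get $[k_j:k_{j-1}]\pl T$. Since $J\le n$, (2) follows. For the last assertion take $T=10^7n$.
\end{proof}

For a face $F$, let $\eta(F)$ be $1$ plus the largest height of a ratio of two of its radii. By \eqref{eq:angle}, each angle $\theta$ of $F$ has $\|\theta\|=O(\eta(F))$. From now on, Proposition~\ref{prop:tiny} is always used with the degree bound $d\pl T$ of Theorem~\ref{thm:degree}(2).

\section{Local analysis of angle sums}\label{sec:poles}

Here we show that the shape of a face is governed by certain nearby discs, its poles. We then derive a lower and an upper bound for the height of a sum of angles, and compare them in Proposition~\ref{prop:heavy}. The symbols $K_1,K_2,K_3,L,G$ denote numbers of the form $T^{n^c}$. Their exponents $c$ are absolute positive integers, chosen in this order.

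A disc is \emph{heavy} if it has a neighbor of lower level, and \emph{light} otherwise. Tangent light discs have the same level, and a light disc lies in at most $7T^n$ faces. The \emph{level of a face} is the least level of its discs. This is also the level of each light disc in the face.

\begin{defn}
Let $F$ be a face of level $j$. Let $U_k(F)$ be the set of discs reached from a light disc of $F$ by a path of light discs with at most $k$ steps. The \emph{$k$-poles} of $F$ are the heavy discs that belong to $F$ or touch a disc of $U_k(F)$. Such a pole is \emph{low} if its level is $j$, and \emph{high} if its level exceeds $j$.

We call $k$ \emph{closed} if the same sizes occur in $U_k(F)$ and $U_{k+1}(F)$. Any $n$ consecutive values of $k$ include a closed one. Fix a closed $k(F)$ with $2n\le k(F)<3n$. The \emph{poles} of $F$ are its $k(F)$-poles. A corner $(F,B)$ is \emph{linked} if $B$ is a high pole of $F$ and $F$ has a low pole.
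\end{defn}

Consider the ball of radius $\delta_j$ about the center of any disc of level $j$ in $F$. It contains $U_{k(F)}(F)$ and the low poles, and it meets the high poles. So there are at most two high poles, and if there are two, they form a $j$-channel.

By comparing areas, a ball of radius $2\delta_j$ contains the centers of $O(n^2T^{2n})$ discs of level $j$. These lie in $O(n^2T^{3n})$ faces of level $j$. We take $K_1$ larger than both numbers, and large enough for the next result.

\begin{prop}\label{prop:local}
Let $k$ be closed for $F$, and let $H\ge1$ bound the heights of the ratios of radii of its $k$-poles. Then $\eta(F)\le K_1H$, and $\|\theta\|\le K_1H$ for each angle $\theta$ of $F$.
\end{prop}

\begin{proof}
This is clear if $U=U_k(F)$ is empty. Otherwise, take one unknown for each size in $U$, and suppose first that there is a $k$-pole. For each size choose a disc of that size in $U$ whose path distance through $U$ to a $k$-pole is least. In its equation, replace the radii of light discs by the unknowns; this is possible because $k$ is closed. Treat the radii of $k$-poles as constants, scaled so that one of them is $1$.

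By \eqref{eq:deriv}, the linearized system makes each unknown a positively weighted average over the neighbors, with value $0$ at the poles. By our choice of discs, each unknown is joined to a pole by a chain of these equations. The maximum principle shows that the linearized system has only the zero solution. Now apply Proposition~\ref{prop:bezout}.

If there is no $k$-pole, fix one size in $U$ and let the discs of that size play the part of the poles.
\end{proof}

\begin{prop}\label{prop:curve}
Let $\alpha$ be the sum of the angles at $m$ linked corners. Let $a,a'$ be sizes and $H\ge1$. Suppose that, for the faces of these corners, $h(r(B)/a)\le H$ for every high pole $B$ and $h(r(E)/a')\le H$ for every low pole $E$. If $y:=h(a/a')\ge K_2H$, then $\|\alpha\|\ge my/K_2$.
\end{prop}

\begin{proof}
Let $\varphi_1,\dots,\varphi_\kappa$ be the distinct angles that occur, so $\kappa\le n^3$, and choose one corner $(F,B)$ for each. By Proposition~\ref{prop:local}, $\|\varphi_l\|\le3K_1y$.

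For each chosen corner form a system as in the previous proof, with its own unknowns. This time choose discs of least distance to a \emph{low} pole. Give a low pole $E$ the radius $r(E)/a'$, and a high pole $B'$ the radius $t\,r(B')/a$, where the variable $t$ is common to all systems. The packing provides a solution with $t=a/a'$.

As before, the Jacobian in the unknowns is invertible, so they are analytic functions of $t$ near $a/a'$. The derivative of a logarithmic radius with respect to $\log t$ is $1$ at high poles and $0$ at low poles. By the maximum principle it is less than $1$ for every unknown. A disc of least level in $F$ is light or is a low pole. Hence \eqref{eq:deriv} gives
\begin{equation}\label{eq:mono}
d\varphi_l/dt<0\qquad(1\le l\le\kappa).
\end{equation}

Pass to polynomial equations, with the numbers $z_l=e^{i\varphi_l}$ among the $O(n^6)$ variables. Our solution lies on a unique component of the zero set. This is a curve, of degree at most some $\Delta\pl T$. Let $v_l$ be the divisor of $z_l$ on its smooth projective model. It is an integer vector of $\ell^1$-norm at most $2\Delta$.

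By \eqref{eq:mono}, no product $\prod z_l^{q_l}$ with integers $q_l\ge0$, not all zero, is constant. So the convex hull of the $v_l$ does not contain $0$. Its Euclidean distance from $0$ is the distance from $0$ to the affine hull of some linearly independent $v_{l_1},\dots,v_{l_e}$. The square of this distance is the Gram determinant of these vectors, a positive integer, divided by the Gram determinant of $v_{l_2}-v_{l_1},\dots,v_{l_e}-v_{l_1}$. The distance is therefore at least $\lambda:=(4\Delta)^{-\kappa}$.

Apply Proposition~\ref{prop:dirichlet} with $Q=\lceil24\kappa K_1\Delta/\lambda\rceil$, and put $f=\prod z_l^{q_l}$. As functions on the curve, $f$ has degree at least $N\lambda/2$ and $t$ has degree at most $\Delta$. Adjoin $f$ as a coordinate, and note that $N\le Q^\kappa\pl T$. By Proposition~\ref{prop:bezout}, the irreducible polynomial $\Psi$ with $\Psi(t,f)=0$ has $\deg\Psi\pl T$ and $h_p(\Psi)/H\pl T$. Its partial degrees $p,q$ satisfy $p/q=\deg f/\deg t$.

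For $K_2$ large enough, Proposition~\ref{prop:hab} now gives $\|\sum q_l\varphi_l\|\ge N\lambda y/(4\Delta)$. Hence $\|\alpha\|/m\ge\lambda y/(8\Delta)\ge y/K_2$.
\end{proof}

\begin{prop}\label{prop:cut}
Let $A=D_0,\dots,D_p=B$ be the path along $\sigma(x)$ in Proposition~\ref{prop:channel}(3). Let $\psi(x)$ be the angle at the center of $A$ between the directions to the centers of $B$ and $D_1$. Then
\[
\|\psi(x)\|=O\Bigl(\sum_{l=1}^{p-1}\sum_{F\ni D_l}\eta(F)\Bigr).
\]
\end{prop}

\begin{proof}
Let $e_l\in\mathbb C$ be the vector from the center of $D_l$ to that of $D_{l+1}$, and put $\zeta_l=e_l/e_{l-1}$. Up to $\pi$, the argument of $\zeta_l$ is a sum of angles at $D_l$. Its modulus is $(r(D_l)+r(D_{l+1}))/(r(D_l)+r(D_{l-1}))$. So $h(\zeta_l)=O(\sum_{F\ni D_l}\eta(F))$. The number
\[
v:=(e_0+\dots+e_{p-1})/e_0=1+\zeta_1\bigl(1+\zeta_2(1+\cdots)\bigr)
\]
has height at most $\sum_l(h(\zeta_l)+\log2)$, and $e^{\pm2i\psi(x)}=v/\bar v$.
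\end{proof}

\begin{prop}\label{prop:heavy}
\begin{enumerate}
\item In a $j$-channel with $\rho\ge K_3^2s_j$, every interval $I\subseteq[X,2X]$ of length $K_3s_j$ contains an $x$ such that $\sigma(x)$ meets a heavy $j$-small disc.
\item Let $A$ be a disc with $r(A)\ge K_3^2s_j$ which has a $j$-small neighbor and belongs to no $j$-channel. Then all neighbors of $A$ are $j$-small, and some face at $A$ has a $j$-small pole.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Theta_1\pl T$ be given by Proposition~\ref{prop:tiny} for $H=K_1$, and take $K_3\ge2\Theta_1$. By \eqref{eq:angle}, the angle at $A$ in a face with a $j$-small disc is at most $1/\Theta_1$.

We prove (2). If $A$ had a $j$-large neighbor, then some face at $A$ would contain both a $j$-large and a $j$-small neighbor, giving a $j$-channel. A second $j$-large pole of a face at $A$ would also give one. So if (2) fails, then $A$ is the only pole of each face at $A$. Propositions~\ref{prop:local} and~\ref{prop:tiny} then give $\|2\pi\|>0$, which is absurd.

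We prove (1). Suppose that all $j$-small discs meeting these segments are light. Let $x_1<x_2$ trisect $I$; we may assume $x_2-x_1\ge w_j$. Consider the $j$-small discs on the paths along $\sigma(x_1)$ and $\sigma(x_2)$, together with the neighbors of $A$ between these paths. They are light and form a connected set, so they have a common level $i$.

A face containing one of these discs has no $j$-small pole, since the center of such a pole would lie on $\sigma(x)$ for some $x\in I$. By Proposition~\ref{prop:channel}(1) and (2), it has at most one pole. So Proposition~\ref{prop:local} applies to it with $H=1$.

Each of the two paths has $O(T^{2n}w_j/s_i)$ discs. Proposition~\ref{prop:cut} gives
\[
\|\psi(x_2)-\psi(x_1)\|=O(K_1T^{3n}w_j/s_i).
\]
On the other hand, $\psi(x_2)-\psi(x_1)$ is a sum of at least $(x_2-x_1)/(4s_i)$ angles at $A$. By Proposition~\ref{prop:tiny}, the left side is at least $K_3s_j/(12\Theta_1s_i)$. For $K_3$ large enough this is a contradiction.
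\end{proof}

\section{Height estimates in a channel}\label{sec:mass}

The aim of this section is Proposition~\ref{prop:mass}. It bounds the total height of certain faces in a stretch of a channel by a quantity read off at the two ends of the stretch.

Choose $L$ larger than a sufficiently large absolute multiple of $nK_1K_2T^n$. Then choose $G$ with
\begin{equation}\label{eq:G}
\sqrt G\ge4000\,n^2K_1^2K_3L^{n^2+1}.
\end{equation}

\begin{defn}
A level $i<J$ is \emph{merging} if some $i$-class contains two non-trivial $(i-1)$-classes. It is \emph{regular} if it is not merging and $g_i\ge G$.
\end{defn}

Throughout this section and the next, we fix $1\le j_0\le j<J$ such that all levels $i$ with $j_0<i\le j$ are regular. We also fix a $j$-channel $A,B$, and write $s=s_j$ and $w=w_j$. The $j_0$-small discs are called \emph{base discs}.

The $j$-class $\cX$ of $r(A)$ contains at most one non-trivial $j_0$-class. Let $a_0$ be a size in that class, or any size if there is no such class.

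\begin{prop}\label{prop:base}
The center of each heavy disc $E$ of level $i\le j$ is within distance $4s_i$ of the center of a base disc.
\end{prop}

\begin{proof}
If $i\le j_0+1$, then $E$ has a base neighbor. Otherwise $g_{i-1}\ge G\ge K_3^2$. One of the two parts of Proposition~\ref{prop:heavy} then provides a heavy $(i-1)$-small disc with center within distance $2s_i$ of the center of $E$. Use induction on $i$.
\end{proof}

We next sort the ratios of sizes by height. By Theorem~\ref{thm:degree}, some $H_0$ with $Ts_{j_0}\le H_0\pl Ts_{j_0}$ bounds the heights of all ratios within $j_0$-classes. List $H_0$ and the values $h(a/b)>H_0$ in increasing order, and cut the list wherever the ratio of consecutive entries exceeds $L$. The pieces are the \emph{grades} $0,1,\dots$, and there are at most $n^2$ of them. Their least and greatest entries $\gamma_q^-$ and $\gamma_q^+$ satisfy
\[
\gamma_q^+\le L^{n^2}\gamma_q^-,\qquad\gamma_{q-1}^+<\gamma_q^-/L.
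\]
Heights below $H_0$ are given grade $0$. The \emph{grade of a face} is the largest grade of the height of a ratio of its radii. Faces of grade $0$ have $\eta(F)\le H_1:=2\gamma_0^+\pl Ts_{j_0}$.

Let $\Theta$, with $T\le\Theta\pl Ts_{j_0}$, be such that Proposition~\ref{prop:tiny} applies to angles of faces of grade $0$. A gap $g_i$ with $i\le j$ is \emph{steep} if $g_i\ge4\Theta^2$. A face is \emph{steep} if it has radii on both sides of a steep gap. For the rest of this section we assume that $g_j$ is steep.

If the center of a $j$-small disc $D$ lies on $\sigma(x)$, with $X/2\le x\le3X$, put $\xi(D)=x$. Choose a smallest disc $D_F$ in each face $F$, and put $\xi(F)=\xi(D_F)$ when this is defined. The radii of such a face, and of its poles, lie in $\cX$. For an interval $I$, let $\nu(I)$ be the sum of $\eta(F)$ over the faces with $\xi(F)\in I$ that are steep or have positive grade. Put
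\[
\cE(x):=\nu([x-w,x+w])+\sum_{D:\ |\xi(D)-x|\le2r(D)}\ \sum_{F\ni D}\eta(F).
\]

Fix $X\le x_1<x_2\le2X$ with $x_2-x_1\ge w$. Let $\Omega$ be the set of faces with $\xi(F)\in[x_1,x_2]$, and let $\cE:=\cE(x_1)+\cE(x_2)$. For a set $S$ of sizes, let $\Phi_S$ be the sum of the angles at all corners $(F,D)$ with $F\in\Omega$ and $r(D)\in S$.

\begin{prop}\label{prop:flux}
For every set $S$ of sizes, $\|\Phi_S\|=O(\cE)$.
\end{prop}

\begin{proof}
Group the corners by their disc $D$. If all faces at $D$ lie in $\Omega$, then $D$ contributes $2\pi$. If $D$ is $j$-small and only some of its faces lie in $\Omega$, then $\xi(D)$ is within $2r(D)$ of $x_1$ or $x_2$, and all faces at $D$ are counted in $\cE$.

Only $A$ and $B$ remain. The contribution of $A$ differs from $\psi(x_2)-\psi(x_1)$ by angles of faces at $A$ with $\xi(F)$ within $w$ of $x_1$ or $x_2$. These faces are steep, so they are counted in $\cE$. Also $\|\psi(x_1)\|+\|\psi(x_2)\|=O(\cE)$, by Proposition~\ref{prop:cut}. The same argument applies to $B$.
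\end{proof}

Fix a grade $q\ge1$, and write $a\approx b$ if $h(a/b)$ has grade less than $q$. Since $L>2$, this is an equivalence relation. We also apply it to discs, through their radii. A disc with radius in $\cX$ that is a base disc, or touches one, is $\approx a_0$.

Call a face \emph{good} if all its low poles are $\approx a_0$ and its high poles are equivalent to each other. Call it \emph{bad} otherwise. We show that each bad face forces many faces of grade at least $q$ nearby.

\begin{prop}\label{prop:bad}
Let $N$ be the number of faces of grade at least $q$ with $\xi(F)\in[x_1-w,x_2+w]$. Then $\Omega$ contains at most $N/(2L^{n^2+1})$ bad faces.
\end{prop}

\begin{proof}
Primed symbols will refer to auxiliary channels.

First let $F\in\Omega$, of level $i$, have a low pole $E\not\approx a_0$. Then $E$ has no base neighbor, so $i\ge j_0+2$ and $g_{i-1}\ge G$. The disc $E$ has both an $(i-1)$-small and an $(i-1)$-large neighbor. It therefore belongs to an $(i-1)$-channel, in which $X'\ge\sqrt G\,s_{i-1}$. Choose at least $\sqrt G/(3K_3)$ intervals of length $K_3s_{i-1}$ in $[X',2X']$, at mutual distances at least $K_3s_{i-1}$.

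By Propositions~\ref{prop:heavy}(1) and~\ref{prop:base}, within $5s_{i-1}$ of each interval there is an $x$ such that $\sigma'(x)$ meets a base disc. That disc has its radius in $\cX$, so it is $\approx a_0$. Hence two consecutive discs on the path along $\sigma'(x)$ are inequivalent, and a face $F'$ containing both has grade at least $q$.

Different intervals give different faces $F'$. The center of $D_{F'}$ is within distance $2s_i$ of the center of $E$. So $F'$ is counted by $N$, and it arises from at most $nK_1$ discs $E$. Each $E$ is a low pole of at most $K_1$ faces. This case accounts for at most $3nK_1^2K_3N/\sqrt G$ bad faces.

Next let $F\in\Omega$, of level $i$, have high poles $A'\not\approx B'$. Both touch discs of level $i$, so $i>j_0$ and $g_i\ge G$. By Proposition~\ref{prop:channel}(1) and (2) they are not both $j$-large. So they form an $i$-channel with $\rho'\le s$. By Proposition~\ref{prop:channel}(1), at most $K_1X'/\delta_i$ faces of level $i$ have both as poles.

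Take at least $Y'/(2\delta_i)$ points $x\in[X',Y']$ spaced $\delta_i$ apart. The paths along the segments $\sigma'(x)$ join $A'$ to $B'$, so they give as many distinct faces $F'$ of grade at least $q$. The center of $D_{F'}$ is within distance $\rho'$ of the center of $D_F$, so $F'$ is counted by $N$. By (G2), $F'$ and $i$ determine the pair $A',B'$. Since $Y'/X'\ge\sqrt G/(600\sqrt n)$, this case accounts for at most $1200n^{3/2}K_1N/\sqrt G$ bad faces.

The result now follows from \eqref{eq:G}.
\end{proof}

\begin{prop}\label{prop:grade}
Let $M$ be the number of faces of grade $q$ in $\Omega$. Let $\cE'$ be $\cE$ plus the sum of $\eta(F)$ over the faces of $\Omega$ of grade greater than $q$. Then $M\gamma_q^-\le L\cE'$.
\end{prop}

\begin{proof}
Write $\gamma=\gamma_q^-$, and suppose that $\cE'<M\gamma/L$. Then $N\le M+\cE'/\gamma\le2M$. By Proposition~\ref{prop:bad}, $\Omega$ has at most $M/L^{n^2+1}$ bad faces. The sum of $\eta(F)$ over those of grade at least $q$ is at most
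\begin{equation}\label{eq:badmass}
2\gamma_q^+M/L^{n^2+1}+\cE'\le3M\gamma/L.
\end{equation}

We record one observation.
\begin{itemize}
\item[($*$)] If $F$ is good and of grade at least $q$, and $k\le k(F)$ is closed, then $F$ has a low $k$-pole and a high $k$-pole that is $\not\approx a_0$.
\end{itemize}
Otherwise all $k$-poles are equivalent, and Proposition~\ref{prop:local} gives $\eta(F)\le K_1\gamma/L<\gamma$.

We first find many linked corners. At least $M/2$ faces $F\in\Omega$ of grade $q$ are good and have $\xi(F)$ at distance more than $w$ from $x_1$ and $x_2$. For each, choose a closed $k<n$ and a high $k$-pole $B'\not\approx a_0$. If $B'\in F$, put $F'=F$. Otherwise let $F'$ be a face containing $B'$ and a disc of $U_k(F)$. Any two discs of $U_k(F)$ are joined within it by a path of at most $2k+1<2n$ steps. So in either case the low $k$-pole of $F$ is a pole of $F'$, and $(F',B')$ is linked.

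Each such $F'$ lies in $\Omega$ and arises from at most $K_1$ faces $F$. After discarding the bad ones, at least $M/(4K_1)$ faces $F'$ remain. Hence there is an equivalence class $S$, not containing $a_0$, for which the number $m$ of linked corners $(F',B')$ with $F'\in\Omega$ good and $r(B')\in S$ satisfies
\[
m\ge M/(4nK_1).
\]

Let $\alpha$ be the sum of the angles at these $m$ corners. Proposition~\ref{prop:curve}, with $a\in S$, $a'=a_0$ and $H=\gamma_{q-1}^+$, gives
\begin{equation}\label{eq:lower}
\|\alpha\|\ge m\gamma/K_2\ge M\gamma/(4nK_1K_2).
\end{equation}
Applied to a single corner, it gives $\|\theta\|\ge\gamma/K_2$. Angles in faces of grade less than $q$ have $\|\theta\|=O(\gamma/L)$. So each of the $m$ corners lies in a face of grade at least $q$.

We now bound $\|\alpha\|$ from above. Call a face of $\Omega$ \emph{crossing} if it has radii both in and outside $S$. Crossing faces have grade at least $q$, so there are at most $2M$ of them, and they include the faces of our $m$ corners. Any other face contributes $0$ or $\pi$ to $\Phi_S$. Modulo $\pi$, then, $\Phi_S-\alpha$ is the sum of the angles at the remaining corners $(F,D)$ with $F$ crossing and $r(D)\in S$. These are of three kinds.
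\begin{enumerate}
\item $D$ is heavy. Then $D$ is a pole of $F$ and $D\not\approx a_0$. If $F$ were good, then $D$ would be high and the corner would be linked, by ($*$). So $F$ is bad. By \eqref{eq:badmass}, these corners contribute $O(M\gamma/L)$ to $\|\Phi_S-\alpha\|$.
\item $D$ is light and all faces at $D$ lie in $\Omega$. The angles at $D$ in crossing faces add up to $2\pi$ minus at most $7T^n$ angles of faces with all radii in $S$. There are at most $6M$ such discs $D$, so the contribution is $O(T^nM\gamma/L)$.
\item $D$ is light and some face at $D$ lies outside $\Omega$. As in Proposition~\ref{prop:flux}, the contribution is $O(\cE)$.
\end{enumerate}
With Proposition~\ref{prop:flux}, we obtain $\|\alpha\|=O(T^nM\gamma/L)$. By the choice of $L$, this contradicts \eqref{eq:lower}.
\end{proof}

\begin{prop}\label{prop:mass}
There is $Z\pl Ts_{j_0}$, independent of $x_1$ and $x_2$, with $\nu([x_1,x_2])\le Z\cE$.
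\end{prop}

\begin{proof}
Let $V_q$ be $\cE$ plus the sum of $\eta(F)$ over the faces of $\Omega$ of grade at least $q$. Proposition~\ref{prop:grade} gives $V_q\le3L^{n^2+1}V_{q+1}$ for $q\ge1$. Hence $V_1\le(3L^{n^2+1})^{n^2}\cE$.

It remains to count the steep faces of grade $0$. Let $g_i$ be steep, and let $S$ be the set of $i$-large sizes. Modulo $\pi$, $\Phi_S$ is the sum of the angles at $i$-large discs in those faces of $\Omega$ that also have an $i$-small disc. Each of these angles is at most $1/\Theta$, by \eqref{eq:angle}. The part $\beta$ of this sum that comes from faces of grade $0$ has $\|\beta\|=O(V_1)$, by Proposition~\ref{prop:flux}. By Proposition~\ref{prop:tiny}, it has $O(\Theta V_1)$ terms. Summing over $i$, we get $\nu([x_1,x_2])=O(nH_1\Theta V_1)$.
\end{proof}

\section{Gaps in a run of regular levels}\label{sec:gaps}

A channel across a large gap is much longer than it is wide. By averaging, its ends can be placed where $\cE(x)$ is small. Proposition~\ref{prop:mass} then improves itself until it yields a contradiction.

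\begin{prop}\label{prop:window}
Let $1\le j_0\le j<J$. Suppose that the levels $i$ with $j_0<i\le j$ are regular, that a $j$-channel exists, and that $g_j\ge g_i$ for $j_0\le i\le j$. Then $g_j\pl Ts_{j_0}$.
\end{prop}

\begin{proof}
Write $g=g_j$ and keep the notation of Section~\ref{sec:mass}. We may assume that $g$ is steep and that $g\ge Ts_{j_0}$. Let $I\subseteq[X,2X]$ be an interval and $I^+$ its $w$-neighborhood. We first show that
\begin{equation}\label{eq:avg}
\int_I\cE(x)\,dx\le Z'w\,\nu(I^+),\qquad\text{where }Z'\pl Ts_{j_0}.
\end{equation}

The steep gaps cut the $j$-small sizes into \emph{bands}. Within a band all ratios are at most $\Lambda:=(4\Theta^2)^n$. So a $j$-small disc lies in at most $7\Lambda$ faces that are not steep. It follows that
\[
\int_I\cE(x)\,dx\le(2w+12s)\,\nu(I^+)+28\Lambda H_1\sum_Dr(D),
\]
where $D$ runs over the discs with $\xi(D)$ within $2s$ of $I$.

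Consider a band with greatest size $b$. Each $\sigma(x)$ meets $O(\Lambda^2w/b)$ discs of this band. If it meets one at all, then the first disc of radius at most $b$ on the path along $\sigma(x)$ lies in a steep face. So the set of such $x$ within $3s$ of $I$ has measure at most $6b\,\nu(I^+)$. A disc $D$ meets $\sigma(x)$ for a set of $x$ of measure $2r(D)$. Hence the band contributes $O(\Lambda^2w\,\nu(I^+))$ to $\sum r(D)$. This proves \eqref{eq:avg}.

We also need a crude bound. We have $s\le s_{j_0}g^n$ and $\sqrt g\,s\le X$. There are $O(\sqrt g\,sw)$ discs with $\xi(D)\in[X,X+\sqrt g\,s]$. Each lies in at most $7s$ faces, and these faces have $\eta(F)\pl Ts$ by Theorem~\ref{thm:degree}. So there is an integer $m=n^{O(1)}$ with
\begin{equation}\label{eq:crude}
\nu([X,X+\sqrt g\,s])<g^{m/6}.
\end{equation}

Suppose that $g^{1/6}\ge\max(2m+1,\,6000nZZ')$, where we take $Z,Z'\ge1$. Put $\ell=g^{1/3}s$ and
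\[
I_k=[X+k\ell,\ X+(2m+1-k)\ell]\qquad(0\le k\le m).
\]
Then $I_0\subseteq[X,X+\sqrt g\,s]$ and $\ell\ge6w$. Apply \eqref{eq:avg} to the middle thirds of the two components of $I_k\setminus I_{k+1}$. This gives points $x_1,x_2$, one on each side of $I_{k+1}$, at which $\cE(x)\le3Z'w\,\nu(I_k)/\ell$. By Proposition~\ref{prop:mass},
\[
\nu(I_{k+1})\le6ZZ'\frac w\ell\,\nu(I_k)\le g^{-1/6}\nu(I_k).
\]
With \eqref{eq:crude}, this gives $\nu(I_m)<1$. But some face at $A$ has $\xi(F)\in I_m$, and this face is steep, so $\nu(I_m)\ge1$. The supposition is therefore false, and $g\pl Ts_{j_0}$.
\end{proof}

\section{An upper bound for $|\Pi_n|$}\label{sec:bound}

It remains to choose $T$ so that few levels fail to be regular. We do this with a list of ratios that does not depend on $T$.

For a size $a<R$, consider the equivalence relation on sizes generated by the pairs $r(D),r(E)$, where $D,E$ are tangent and $r(D)\le a$. As the contact graph is connected, the class of $a$ contains a size greater than $a$. Let $a^+$ be the least such size. The \emph{critical ratios} are the $n-1$ numbers $a^+/a$ and the $n-1$ ratios of consecutive sizes, counted with multiplicity.

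Write $G=T^{n^c}$, and let $e(T)$ be the number of critical ratios in $(T,T^{n^{c+1}}]$. Note that $GT^n\le T^{n^{c+1}}$.

\begin{prop}\label{prop:few}
At most $e(T)$ of the levels $j<J$ are not regular.
\end{prop}

\begin{proof}
Each gap $g_j<G$ is a ratio of consecutive sizes counted by $e(T)$. It suffices to bound the number of merging levels by the number of ratios $a^+/a$ in $(T,GT^n]$.

Call a non-trivial $j$-class, with $j<J$, \emph{new} if it contains no $(j-1)$-small size. There are no non-trivial $0$-classes. In passing from $j-1$ to $j$, each new class raises the number of non-trivial classes by one, and merging lowers it by at least one. So there are at most as many merging levels as new classes.

Let $\cX$ be a new $j$-class, and let $a$ be its greatest $j$-small size. Then $a$ determines $j$ and $\cX$, and $a^+$ is the least $j$-large size in $\cX$. In particular $a^+/a>T$. Every $j$-small disc with radius in $\cX$ is light, and one of these discs touches a $j$-large disc $A$.

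Suppose that $a^+>Gs_j$. If $A$ belongs to a $j$-channel, then $\rho\ge a^+$ by Proposition~\ref{prop:channel}(3). So one of the two parts of Proposition~\ref{prop:heavy} applies. It provides a heavy $j$-small disc joined to $A$ through $j$-small discs. The radius of this disc lies in $\cX$, a contradiction. Hence $a^+/a\le GT^n$.
\end{proof}

\begin{prop}\label{prop:ratio}
For every $T\ge10^7n$ we have $\log R\le n^{O(e(T)+1)}\log T$.
\end{prop}

\begin{proof}
Let $j^*\le J$ be the least level for which there is no $j^*$-channel. Split $\{1,\dots,j^*-1\}$ into runs of consecutive levels, starting a run at $1$ and at each level that is not regular. There are at most $e(T)+1$ runs.

Let $j_0,\dots,j_1$ be a run and $g$ its largest gap. Proposition~\ref{prop:window} gives $g\pl Ts_{j_0}$, so
\[
Ts_{j_1+1}\le Ts_{j_0}g^n\pl Ts_{j_0}.
\]
Since $s_1\le T^n$, we obtain $\log(Ts_{j^*})\le n^{O(e(T)+1)}\log T$. If $j^*=J$ we are done.

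Suppose that $j^*<J$. As there is no $j^*$-channel, no $j^*$-large disc has both a $j^*$-small and a $j^*$-large neighbor. By connectedness, every $j^*$-large disc has only $j^*$-small neighbors. The angles at a disc of radius $R$ are then at most $2\sqrt{s_{j^*}/R}$, and they have $\|\theta\|\pl Ts_{j^*}$ by Theorem~\ref{thm:degree}. They add up to $2\pi$, and $\|2\pi\|=0$. So Proposition~\ref{prop:tiny} forces $R\pl Ts_{j^*}$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for every $n\ge2$:
\begin{enumerate}
\item In every compact $n$-packing, the ratio of the largest radius to the smallest is at most $\exp\exp(C\sqrt n\log n)$.
\item $|\Pi_n|\le\exp\exp(C\sqrt n\log n)$.
\end{enumerate}
\end{thm}

\begin{proof}
We prove (1). Put $T_0=10^7n$ and $T_{k+1}=T_k^{n^{c+1}}$. The intervals $(T_k,T_{k+1}]$ are disjoint, and there are fewer than $2n$ critical ratios. So some $k<\lceil\sqrt n\rceil$ has $e(T_k)\le2\sqrt n$. As $\log T_k\le n^{O(\sqrt n)}$, Proposition~\ref{prop:ratio} gives $\log R\le n^{O(\sqrt n)}$.

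We prove (2). Let $R_n$ be the bound in (1). Number the sizes in increasing order, with the smallest equal to $1$. By Proposition~\ref{prop:rigid} with $j=J$, the other sizes solve the equations of some $n-1$ discs with invertible differential. Each equation is specified by its angle-count, which lists how often each of at most $n^3$ kinds of angle occurs. These counts are at most $7R_n$. So there are at most $(7R_n+1)^{n^4}$ possible systems. By Proposition~\ref{prop:bezout}, each has at most $(7R_n)^{O(n^3)}$ such solutions. Hence $\log|\Pi_n|=O(n^4\log R_n)$, and (2) follows on enlarging $C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMZ} E.~Bombieri, D.~Masser and U.~Zannier, \emph{Intersecting a curve with algebraic subgroups of multiplicative groups}, Internat. Math. Res. Notices (1999), no.~20, 1119--1140.

\bibitem{Dob} E.~Dobrowolski, \emph{On a question of Lehmer and the number of irreducible factors of a polynomial}, Acta Arith. \textbf{34} (1979), 391--401.

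\bibitem{Fer} T.~Fernique, \emph{Packing unequal disks in the Euclidean plane}, arXiv:2305.12919.

\bibitem{FHS} T.~Fernique, A.~Hashemi and O.~Sizova, \emph{Compact packings of the plane with three sizes of discs}, Discrete Comput. Geom. \textbf{66} (2021), 613--635.

\bibitem{HabB} P.~Habegger, \emph{On the bounded height conjecture}, Int. Math. Res. Not. (2009), no.~5, 860--886.

\bibitem{HabQ} P.~Habegger, \emph{Quasi-equivalence of heights and Runge's theorem}, arXiv:1608.04206.

\bibitem{Ken} T.~Kennedy, \emph{Compact packings of the plane with two sizes of discs}, Discrete Comput. Geom. \textbf{35} (2006), 255--267.

\bibitem{KM} E.~Kikianty and M.~Messerschmidt, \emph{On compact packings of Euclidean space with spheres of finitely many sizes}, arXiv:2305.00758.

\bibitem{KPS} T.~Krick, L.~M.~Pardo and M.~Sombra, \emph{Sharp estimates for the arithmetic Nullstellensatz}, Duke Math. J. \textbf{109} (2001), 521--598.

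\bibitem{LP} J.~H.~Loxton and A.~J.~van der Poorten, \emph{Multiplicative dependence in number fields}, Acta Arith. \textbf{42} (1983), 291--302.

\bibitem{M3} M.~Messerschmidt, \emph{On compact packings of the plane with circles of three radii}, arXiv:1709.03487.

\bibitem{Mn} M.~Messerschmidt, \emph{The number of configurations of radii that can occur in compact packings of the plane with discs of $n$ sizes is finite}, arXiv:2110.15831.

\end{thebibliography}

\end{document}
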